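\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Exceptional Sets for Inner Multipliers]{Exceptional Sets for Inner Multipliers on Spaces with Complete Nevanlinna--Pick Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

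\begin{abstract}
Let $k$ be a complete Nevanlinna--Pick kernel on the unit ball of $\mathbb{C}^d$, and let $\phi$ be an operator-valued inner multiplier for $k$. Under a regularity hypothesis on $k$, Greene, Richter, and Sundberg proved that almost all boundary values of $\phi$ are partial isometries.

We show that for every unbounded unitarily invariant $k$, the Drury--Arveson kernel included, the exceptional set has capacity zero. For the Dirichlet space and the standard weighted Dirichlet spaces, in any dimension, we prove that $\phi^*\phi$ converges to a projection at \emph{every} boundary point. In the scalar case this says that the boundary moduli of an inner sequence exist everywhere, and that their squares add up to $0$ or $1$. Among the unbounded kernels whose coefficients form a regularly varying moment sequence, we determine exactly which ones have this property.

For an arbitrary nonconstant $k$ we show that the almost everywhere theorem is true if and only if $k_\lambda(\lambda)\to\infty$ along almost every radius. The curvature invariant is an integer for all such kernels.
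\end{abstract}

\maketitle

\section{Introduction}

Let $B_d$ be the open unit ball of $\mathbb{C}^d$, and let $\sigma$ be normalized surface measure on $\partial B_d$. Throughout the paper $k$ is a \emph{complete NP kernel} on $B_d$. This means that
\begin{equation}\label{kernel}
k_\lambda(z)=\frac{1}{1-\la u(z),u(\lambda)\ra},
\end{equation}
where $u=(u_i)$ is an analytic map from $B_d$ into the open unit ball of $\ell^2$ with $u(0)=0$. We write $\HH(k)$ for the Hilbert space with reproducing kernel $k$, and $\HH(k,\DD)=\HH(k)\otimes\DD$ for its $\DD$-valued version. All Hilbert spaces are separable.

A function $\phi:B_d\to\mathcal{B}(\EE,\DD)$ is an \emph{inner multiplier} if multiplication by $\phi$ is a partial isometry $\Phi:\HH(k,\EE)\to\HH(k,\DD)$. McCullough and Trent \cite{MT} proved that the ranges of these operators are exactly the multiplier invariant subspaces of $\HH(k,\DD)$. The case of the Drury--Arveson space $H^2_d$, where $u(z)=z$, is due to Arveson \cite{Arv}. When $\DD=\mathbb{C}$, an orthonormal basis $\{e_n\}$ of $\EE$ gives functions $\varphi_n=\phi(\cdot)e_n$ such that $\sum_n M_{\varphi_n}M_{\varphi_n}^*$ is the projection onto the range of $\Phi$. We call $\{\varphi_n\}$ an \emph{inner sequence}.

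Recall that a $K$-limit at $z\in\partial B_d$ is a limit within each of the Kor\'anyi regions $\Omega_\beta(z)=\{\lambda:|1-\la\lambda,z\ra|<\frac\beta2(1-|\lambda|^2)\}$, $\beta>1$. An inner multiplier has a $K$-limit $\phi(z)$ in the strong operator topology (SOT) for $\sigma$-a.e.\ $z$. Put
\[
m=\sup\{\rank\phi(\lambda):\lambda\in B_d\}.
\]
Our starting point is the main theorem of Greene, Richter, and Sundberg.

\begin{thm}[{\cite[Theorem 1.4]{GRS}}]\label{GRS}
Suppose that $\HH(k)$ has a dense subset consisting of functions $p\in C(\ol{B_d})$ with $\|pk_\lambda\|/\|k_\lambda\|\to|p(z)|$ as $\lambda\to z$, for all $z\in\partial B_d$. If $\phi$ is an inner multiplier, then $\phi(z)$ is a partial isometry of rank $m$ for $\sigma$-a.e.\ $z$.
\end{thm}

The principal examples are found among the \emph{unbounded $\UU$-invariant kernels}. These are the kernels $k_\lambda(z)=\kappa(\la z,\lambda\ra)$ with
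\begin{equation}\label{Uinv}
\kappa(t)=\sum_{n\ge0}a_nt^n=\frac1{1-\sum_{n\ge1}b_nt^n},\qquad b_n\ge0,\quad\sum_{n\ge1}b_n=1.
\end{equation}
The last condition says that $A_n=a_0+\dots+a_n\to\infty$. In \cite{GRS} the hypothesis of Theorem~\ref{GRS} is verified when $a_n/a_{n+1}\to1$, and this assumption is retained in the recent work on curvature invariants in \cite{BJ2} and \cite{WZZ}. Clou\^atre, Hartz, and Schillo \cite{CHS} pointed out that the theorem does not extend to kernels that merely have a complete NP factor.

Individual functions in these spaces have limits outside sets that are much smaller than $\sigma$-null sets. For the Dirichlet space the exceptional set has capacity zero by a theorem of Beurling \cite{Beu}. Chalmoukis and Hartz \cite{CH} found the appropriate capacity for $H^2_d$ and proved the corresponding theorem there. For an extremal function of the Dirichlet space of the disc, Richter and Sundberg \cite{RS} showed that the modulus has a radial limit at every point. Richter and Yilmaz \cite{RY} extended this to polynomially tangential approach. These results treat one function at a time. They do not tell us whether $\sum_n|\varphi_n(z)|^2=1$ at the points in question, since part of the sum could escape to $n=\infty$ in the limit. We shall see that either nothing is lost or all the boundary values vanish.

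For a kernel of the form \eqref{Uinv} we use the approach regions
\[
\Lambda_\gamma(z)=\{\lambda\in B_d:k_\lambda(\lambda)<\gamma|k_\lambda(z)|\},\qquad z\in\partial B_d,\ \gamma>1.
\]
A \emph{$\Lambda$-limit} at $z$ is a limit as $\lambda\to z$ within each of them. Every $\Lambda$-limit is a $K$-limit (Lemma~\ref{regions}). For $H^2_d$ the two notions agree, while for the Dirichlet kernel the regions $\Lambda_\gamma(z)$ allow tangential contact of any polynomial order. We state the scalar form of our first result separately.

\begin{thm}\label{scalar}
Let $k$ be as in \eqref{Uinv}, and suppose that for some constant $C$
\begin{equation}\label{H}
0<a_n\le C\,b_nA_n^2\qquad(n\ge1).
\end{equation}
Let $\{\varphi_n\}$ be an inner sequence. Then at every $z\in\partial B_d$ each $|\varphi_n|$ has a $\Lambda$-limit $|\varphi_n|(z)$. Furthermore, either
\[
\sum_n|\varphi_n|(z)^2=1,
\]
or every $\varphi_n(\lambda)$ tends to $0$ as $\lambda\to z$ unrestrictedly in $B_d$.
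\end{thm}

Condition \eqref{H} holds for $a_n=(n+1)^{-\alpha}$, $0<\alpha\le1$, and for $\kappa(t)=(1-t)^{\alpha-1}$, $0<\alpha<1$. Thus it covers the Dirichlet space and the usual weighted Dirichlet spaces, for all $d$.

For the remaining kernels we use capacity as in \cite{CH}. The \emph{energy} of a probability measure $\mu$ on $\partial B_d$ is
\[
I(\mu)=\sup_{r<1}\iint\Re k_{rw}(rz)\,d\mu(w)\,d\mu(z).
\]
The capacity of a relatively open set $G\subseteq\partial B_d$ is the supremum of $1/I(\mu)$ over the probability measures with compact support in $G$. A set has \emph{capacity zero} if it lies in open sets of arbitrarily small capacity. Such a set is $\sigma$-null, and it meets each circle $\{e^{it}z\}$ in a set of length zero.

Given an inner multiplier $\phi$ and any point $z\in\partial B_d$, let $Q_z$ be the orthogonal projection on $\EE$ with
\[
\ker Q_z=\{e\in\EE:\|\phi(\lambda)e\|\to0\text{ as }\lambda\to z\text{ unrestrictedly}\}.
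\]
The following is our main theorem.

\begin{thm}\label{main}
Let $k$ be any kernel of the form \eqref{Uinv}, and let $\phi:B_d\to\mathcal{B}(\EE,\DD)$ be an inner multiplier.
\begin{enumerate}
\item[(a)] For all $z\in\partial B_d$ outside a set of capacity zero, $\phi$ has a $\Lambda$-limit $\phi(z)$ in the strong operator topology, and $\phi(z)$ is a partial isometry with $\phi(z)^*\phi(z)=Q_z$.
\item[(b)] If \eqref{H} holds, then at every $z\in\partial B_d$ the function $\phi(\lambda)^*\phi(\lambda)$ has $\Lambda$-limit $Q_z$ in the weak operator topology (WOT).
\item[(c)] At the points covered by (a) or (b) we have $\rank Q_z\le m$. If $m<\infty$, then there is a bounded analytic function $\Delta\not\equiv0$ such that $\rank Q_z=m$ at all of these points that lie outside the $\sigma$-null set
\[
Z=\{z\in\partial B_d:\Delta(\lambda)\to0\text{ as }\lambda\to z\text{ unrestrictedly}\}.
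\]
\end{enumerate}
\end{thm}

Note that (b) concerns $\phi^*\phi$. We do not assert that $\phi$ itself converges everywhere. The rank can drop on a set of positive capacity (Example~\ref{drop}). Part (b) is false for $H^2_d$, and within a natural class of kernels condition \eqref{H} is exactly what is needed for it.

\begin{thm}\label{sharp}
Let $a_n=\int_{[0,1]}s^n\,d\nu(s)$ for a probability measure $\nu$. Suppose that $\sum a_n=\infty$ and that $\{a_n\}$ is regularly varying of index $-\alpha$, so that $0\le\alpha\le1$. Then $\sum a_nt^n$ has the form \eqref{Uinv}, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha>0$;
\item[(ii)] condition \eqref{H} holds;
\item[(iii)] the conclusion of Theorem~\ref{main}(b) holds for every inner multiplier;
\item[(iv)] the modulus of every member of every inner sequence has a radial limit at every point of $\partial B_d$.
\end{enumerate}
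\end{thm}

Finally, without assuming any invariance, we find all kernels for which the conclusion of Theorem~\ref{GRS} is true.

\begin{thm}\label{ae}
Let $k\not\equiv1$ be any complete NP kernel on $B_d$, and let $\Sigma$ be the set of $z\in\partial B_d$ such that $k_{rz}(rz)\to\infty$ as $r\to1$. If $\phi$ is an inner multiplier, then $\phi(z)$ is a partial isometry of rank $m$ for $\sigma$-a.e.\ $z\in\Sigma$. On the other hand, there is an inner multiplier whose boundary value fails to be a partial isometry at $\sigma$-a.e.\ $z\notin\Sigma$.
\end{thm}

The proof in \cite{GRS} estimates $\|\phi(\lambda)^*x\|$ from below. We work with $\|\phi(\lambda)y\|$ instead. A realization of $\phi$ splits $\|y\|^2-\|\phi(\lambda)y\|^2$ into two squares. The key observation, Proposition~\ref{key}, is that the operator in the first square converges weakly to a partial isometry at every boundary point. This is an algebraic consequence of the commutativity of the multipliers. It then remains to decide where the convergence is strong and the second square tends to zero.

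Section 2 prepares the approximation argument, and Section 3 contains the results for general kernels. Theorems~\ref{scalar}--\ref{sharp} are proved in Section 4. In Section 5 we apply them to the curvature invariant.

\section{Preliminary estimates}

Let $\HH=\HH(k,\DD)$. For $\xi\in\ell^2$, $w=(w_i)\in\ell^2(\HH)$, and $f\in\HH$ we write
\[
\xi\cdot w=\sum_i\xi_iw_i\in\HH,\qquad\ol\xi f=(\ol{\xi_i}f)_i\in\ell^2(\HH).
\]
These two operations are adjoint to each other and have norm at most $\|\xi\|$. Define $L:\HH\to\ell^2(\HH)$ by $Lf=(M_{u_i}^*f)_i$. Then $L(k_\lambda x)=\ol{u(\lambda)}k_\lambda x$ and $L^*w=\sum_iu_iw_i$. Testing on linear combinations of kernel functions gives the standard identity
\begin{equation}\label{isom}
\|Lf\|^2+\|f(0)\|^2=\|f\|^2 .
\end{equation}
The operator $\xi\cdot L$ is the adjoint of multiplication by the function $\la u,\xi\ra$. Hence
\[
R_\lambda:=M_{k_\lambda}^*=(I-u(\lambda)\cdot L)^{-1},
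\]
and we have
\begin{equation}\label{R}
\|R_\lambda\|\le2k_\lambda(\lambda),\qquad(R_\lambda f)(0)=f(\lambda),\qquad R_\lambda(k_\mu x)=k_\mu(\lambda)\,k_\mu x.
\end{equation}
Adjoints of scalar multiplication operators will also act coordinatewise on $\ell^2(\HH)$. With this convention they commute with $L$ and with the two operations above.

We call $\{\lambda_j\}\subseteq B_d$ a \emph{boundary sequence} if $u(\lambda_j)$ converges in norm to a unit vector of $\ell^2$. In that case $\|k_{\lambda_j}\|\to\infty$. We shall study the behavior along such sequences of the linear maps
\[
J_\lambda f=\Big(f(\lambda),\ (L-\ol{u(\lambda)})R_\lambda f,\ \frac{R_\lambda f}{\|k_\lambda\|}\Big)\in\DD\oplus\ell^2(\HH)\oplus\HH .
\]
They are controlled by the function $\la f,k_\lambda f\ra$, which was already used as a majorant in \cite[Lemma 2.2]{GRS}.

\begin{lemma}\label{J}
For $f\in\HH$ and $\lambda\in B_d$ we have $\|J_\lambda f\|^2=2\Re\la f,k_\lambda f\ra$.
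\end{lemma}

\begin{proof}
Put $\xi=u(\lambda)$ and $x=R_\lambda f$. Then $f=x-\xi\cdot Lx$, $x(0)=f(\lambda)$, and $\|k_\lambda\|^{-2}=1-\|\xi\|^2$. By \eqref{isom},
\[
\|(L-\ol\xi)x\|^2=\|x\|^2-\|x(0)\|^2-2\Re\la\xi\cdot Lx,x\ra+\|\xi\|^2\|x\|^2 .
\]
Adding $\|x(0)\|^2+(1-\|\xi\|^2)\|x\|^2$ gives $2\Re\la f,x\ra=2\Re\la k_\lambda f,f\ra$.
\end{proof}

The next lemma replaces this majorant by a function in $\HH(k)$. The positivity on which its proof rests is due to Aleman, Hartz, McCarthy, and Richter \cite{AHMR}. We include the short computation.

\begin{lemma}\label{control}
Let $f\in\HH$ and $V(\lambda)=\la f,k_\lambda f\ra$. There is $h\in\HH(k)$ such that $V$ is bounded on every subset of $B_d$ on which $h$ is bounded.
\end{lemma}

\begin{proof}
Let $w_\lambda=\ol{u(\lambda)}k_\lambda f$, so that $L^*w_\lambda=k_\lambda f-f$. Then
\begin{align*}
V(\mu)+\ol{V(\lambda)}&=\|f\|^2+\la k_\lambda f,k_\mu f\ra-\la L^*w_\lambda,L^*w_\mu\ra\\
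&=\|f\|^2+\frac{\la k_\lambda f,k_\mu f\ra}{k_\lambda(\mu)}+\la(I-LL^*)w_\lambda,w_\mu\ra .
\end{align*}
Since $\|L\|\le1$, the Schur product theorem shows that $(V(\mu)+\ol{V(\lambda)})k_\lambda(\mu)$ is a positive semidefinite kernel. For $t>0$ put $\theta_t=(t-V)/(t+V)$. We have
\[
1-\theta_t(\mu)\ol{\theta_t(\lambda)}=\frac{2t\,(V(\mu)+\ol{V(\lambda)})}{(t+V(\mu))(t+\ol{V(\lambda)})},
\]
so $\theta_t$ is a contractive multiplier of $\HH(k)$.

Let $h_t=(1-\theta_t)/2=V/(t+V)$. Expanding $\|1-2h_t\|^2\le1$ gives
\[
\|h_t\|^2\le\Re h_t(0)\le\|f\|^2/t .
\]
Furthermore, $\Re h_t\ge0$ everywhere, and $\Re h_t\ge1/2$ wherever $|V|\ge t$. Hence $h=\sum_{n\ge1}h_{2^n}$ converges in $\HH(k)$, and $|V(\lambda)|\ge2^n$ implies $\Re h(\lambda)\ge n/2$.
\end{proof}

\begin{prop}\label{egorov}
Let $f_1,f_2,\ldots\in\HH$. There is $h\in\HH(k)$ with the following property. If $\{\lambda_j\}$ is a boundary sequence on which $h$ is bounded, then for every $l$ the sequence $J_{\lambda_j}f_l$ converges in norm, and its third component tends to $0$.
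\end{prop}

\begin{proof}
If $p=k_\mu x$, then by \eqref{R}
\[
J_\lambda p=k_\mu(\lambda)\Big(x,\ (\ol{u(\mu)}-\ol{u(\lambda)})p,\ p/\|k_\lambda\|\Big).
\]
So the conclusion holds along every boundary sequence for finite sums of such functions. Choose finite sums $p_{l,n}$ with $\|f_l-p_{l,n}\|\le2^{-l-n}$, and let
\[
F=\big(n(f_l-p_{l,n})\big)_{l,n}\in\HH\Big(k,\bigoplus_{l,n}\DD\Big).
\]
Take $h$ from Lemma~\ref{control} applied to $F$. If $h$ is bounded on $\{\lambda_j\}$, then $c=\sup_j\|J_{\lambda_j}F\|$ is finite by Lemma~\ref{J}. Thus $\|J_{\lambda_j}f_l-J_{\lambda_j}p_{l,n}\|\le c/n$ for all $j$, $l$, and $n$, and the conclusion passes from $p_{l,n}$ to $f_l$.
\end{proof}

\section{Inner multipliers along boundary sequences}

In this section $k$ is an arbitrary complete NP kernel and $\phi$ is an inner multiplier. Let $\MM$ be the range of $\Phi$, and let $\NN=\HH(k,\DD)\ominus\MM$. The space $\NN$ is invariant under adjoints of scalar multiplication operators. By \eqref{isom},
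\[
U:\NN\to\ell^2(\NN)\oplus\DD,\qquad Uf=(Lf,f(0)),
\]
is an isometry. Let $\FF$ be the orthogonal complement of its range, and define $\psi(\lambda):\FF\to\DD$ by
\[
\psi(\lambda)y=c+(u(\lambda)\cdot g)(\lambda),\qquad y=(g,c)\in\FF .
\]
This is a form of the characteristic function of $\NN$, and the following lemma is well known in that language (see \cite{BES}, \cite{BBF}, \cite{BJ1}).

\begin{lemma}\label{real}
There is a partial isometry $W:\EE\to\FF$ such that $\phi(\lambda)=\psi(\lambda)W$ and $\psi(\lambda)=\phi(\lambda)W^*$ for all $\lambda\in B_d$.
\end{lemma}

\begin{proof}
Let $x\in\DD$ and $n=P_\NN(k_\lambda x)$. The definition of $\psi$ shows that $\psi(\lambda)^*x=P_\FF(\ol{u(\lambda)}n,x)$. Since $\MM$ is invariant,
\[
U^*(\ol{u(\lambda)}n,x)=P_\NN\big(\la u,u(\lambda)\ra n+x\big)=P_\NN\big(\la u,u(\lambda)\ra k_\lambda x+x\big)=n .
\]
Let $n'=P_\NN(k_\mu x')$. Using $P_\FF=I-UU^*$ and $P_\MM=\Phi\Phi^*$ we obtain
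\begin{align*}
\la\psi(\lambda)^*x,\psi(\mu)^*x'\ra&=\la x,x'\ra-\frac{\la n,n'\ra}{k_\lambda(\mu)}\\
&=\frac{\la P_\MM(k_\lambda x),k_\mu x'\ra}{k_\lambda(\mu)}=\la\phi(\lambda)^*x,\phi(\mu)^*x'\ra .
\end{align*}
Let $W$ send $\phi(\lambda)^*x$ to $\psi(\lambda)^*x$, and let it vanish on the orthogonal complement of all the vectors $\phi(\lambda)^*x$.
\end{proof}

For $y=(g,c)\in\FF$ and $\lambda\in B_d$ set
\[
X_\lambda y=R_\lambda(u(\lambda)\cdot g)\in\NN,\qquad\Gamma_\lambda y=g+(L-\ol{u(\lambda)})X_\lambda y\in\ell^2(\NN).
\]

\begin{lemma}\label{energy}
For all $y\in\FF$ and $\lambda\in B_d$,
\begin{equation}\label{three}
\|y\|^2=\|\psi(\lambda)y\|^2+\|\Gamma_\lambda y\|^2+\frac{\|X_\lambda y\|^2}{\|k_\lambda\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=u(\lambda)$, $x=X_\lambda y$, and $w=g+Lx$. Then $\xi\cdot w=x$, and $y+Ux=(w,\psi(\lambda)y)$ by \eqref{R}. Since $y\perp Ux$, we get
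\[
\|y\|^2+\|x\|^2=\|w\|^2+\|\psi(\lambda)y\|^2 .
\]
Also $\Gamma_\lambda y=w-\ol\xi x$, so $\|\Gamma_\lambda y\|^2=\|w\|^2-(2-\|\xi\|^2)\|x\|^2$. Eliminating $\|w\|^2$ gives \eqref{three}.
\end{proof}

For a unit vector $\zeta\in\ell^2$ let
\[
\FF_\zeta=\{(g,c)\in\FF:g\text{ lies in the closure of }(\ol\zeta-L)\NN\},
\]
and let $P_\zeta$ be the projection of $\FF$ onto $\FF_\zeta$. The next result involves no exceptional set and no approach region.

\begin{prop}\label{key}
Let $\zeta$ be a unit vector in the norm closure of $u(B_d)$. As $u(\lambda)\to\zeta$, the operators $\Gamma_\lambda$ converge (WOT) to a partial isometry $\Gamma$ with $\ker\Gamma=\FF_\zeta$. Moreover, $\|\psi(\lambda)y\|\to0$ for every $y\in\FF\ominus\FF_\zeta$.
\end{prop}

\begin{proof}
The operator $T=I-\zeta\cdot L$ is injective. Indeed, a vector $f$ that is fixed by the contraction $\zeta\cdot L$ is fixed by its adjoint. Then $\la u,\zeta\ra f=f$, and $f=0$ because $|\la u,\zeta\ra|<1$ on $B_d$.

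Let $y=(g,c)\in\FF$ and $\xi=u(\lambda)$. By commutativity,
\[
(I-\xi\cdot L)\Gamma_\lambda y=(I-\xi\cdot L)g+(L-\ol\xi)(\xi\cdot g).
\]
The vectors $\Gamma_\lambda y$ are bounded by \eqref{three}. As $\xi\to\zeta$, the right side converges in norm and $I-\xi\cdot L\to T$ in operator norm. Since $T$ is injective, $\Gamma_\lambda y$ has only one weak cluster point. Thus it converges weakly, and the limit $\Gamma y$ is determined by
\begin{equation}\label{Gamma}
T\,\Gamma y=Tg+(L-\ol\zeta)(\zeta\cdot g).
\end{equation}
If $g=(\ol\zeta-L)f$ with $f\in\NN$, then $\zeta\cdot g=Tf$, and the right side of \eqref{Gamma} is zero. That side is continuous in $g$, so $\Gamma$ vanishes on $\FF_\zeta$.

Next let $w\in\ell^2(\NN)$ be orthogonal to $(\ol\zeta-L)\NN$. Put
\[
f_w=\zeta\cdot w,\qquad y_w=(w,0)-Uf_w .
\]
For $f\in\NN$ we have
\[
\la(w,0),Uf\ra=\la w,Lf\ra=\la w,\ol\zeta f\ra=\la f_w,f\ra=\la Uf_w,Uf\ra .
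\]
Hence $y_w\in\FF$ and $\|y_w\|^2=\|w\|^2-\|f_w\|^2$. The first component of $y_w$ is $g=w-Lf_w$, and $\zeta\cdot g=Tf_w$. So \eqref{Gamma} gives
\[
\Gamma y_w=g+(L-\ol\zeta)f_w=w-\ol\zeta f_w ,
\]
and therefore $\|\Gamma y_w\|^2=\|w\|^2-\|f_w\|^2=\|y_w\|^2$. The vectors $y_w$ form a linear space, and $\Gamma$ is isometric on its closure $\FF'$.

If $y=(g,c)\in\FF\ominus\FF'$, then $\la g,w\ra=\la y,y_w\ra=0$ for all $w$ as above, so $y\in\FF_\zeta$. We have shown that $\FF\ominus\FF'\subseteq\FF_\zeta\subseteq\ker\Gamma$. It follows that $\Gamma$ is a partial isometry with initial space $\FF'$ and kernel $\FF_\zeta$.

Finally, if $y\perp\FF_\zeta$, then $\liminf\|\Gamma_\lambda y\|\ge\|\Gamma y\|=\|y\|$, and \eqref{three} forces $\psi(\lambda)y\to0$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\{\lambda_j\}$ be a boundary sequence with $u(\lambda_j)\to\zeta$, and suppose that $\|\psi(\lambda_j)y\|\to\|y\|$ for all $y\in\FF_\zeta$. Then $Q=W^*P_\zeta W$ is a projection, and $\phi(\lambda_j)^*\phi(\lambda_j)\to Q$ (WOT). If $Qe=0$, then $\phi(\lambda)e\to0$ whenever $u(\lambda)\to\zeta$.
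\end{lemma}

\begin{proof}
By the hypothesis and Proposition~\ref{key}, $\|\psi(\lambda_j)y\|\to\|P_\zeta y\|$ for all $y\in\FF$. Since $\psi=\phi W^*$, this shows that $P_\zeta$ vanishes on $\ker W^*$. Thus $P_\zeta WW^*=P_\zeta$, and $Q$ is a projection. Since $\phi=\psi W$, we have $\|\phi(\lambda_j)e\|^2\to\|P_\zeta We\|^2=\la Qe,e\ra$, and we may polarize. If $Qe=0$, then $We\perp\FF_\zeta$, and Proposition~\ref{key} applies.
\end{proof}

\begin{thm}\label{general}
Let $k$ be a complete NP kernel and $\phi$ an inner multiplier. There is $h\in\HH(k)$ with the following property. If $\{\lambda_j\}$ is a boundary sequence on which $h$ is bounded, and $\zeta=\lim u(\lambda_j)$, then $\phi(\lambda_j)$ converges (SOT) to a partial isometry. Its kernel consists of those $e\in\EE$ for which $\phi(\lambda)e\to0$ whenever $u(\lambda)\to\zeta$.
\end{thm}

\begin{proof}
Let $S$ be a countable dense subset of $\FF$. The first components of its elements lie in $\ell^2(\NN)\subseteq\HH(k,\ell^2(\DD))$. Apply Proposition~\ref{egorov} to them to obtain $h$. For $y=(g,c)\in\FF$ with $g=(g_i)$ we have
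\[
\Big(\psi(\lambda)y,\ \Gamma_\lambda y,\ \frac{X_\lambda y}{\|k_\lambda\|}\Big)=(c,g,0)+\sum_iu_i(\lambda)J_\lambda g_i ,
\]
and $J_\lambda g$ is the square summable sequence $(J_\lambda g_i)_i$.

Let $\{\lambda_j\}$ be as in the statement. If $y\in S$, then both $u(\lambda_j)$ and $J_{\lambda_j}g$ converge in norm. So the left side converges in norm along $\{\lambda_j\}$, and its third component tends to $0$. By \eqref{three} the left side is an isometric linear function of $y$, so the same is true for all $y\in\FF$. In particular, $\phi(\lambda_j)=\psi(\lambda_j)W$ converges (SOT).

If $y\in\FF_\zeta$, then the norm limit of $\Gamma_{\lambda_j}y$ is $0$ by Proposition~\ref{key}. Hence $\|\psi(\lambda_j)y\|\to\|y\|$ by \eqref{three}, and Lemma~\ref{transfer} completes the proof.
\end{proof}

Analyticity has played no role so far. Theorem~\ref{general} is valid, with the same proof, for a kernel of the form \eqref{kernel} on any set with a base point.

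\begin{proof}[Proof of Theorem~\ref{ae}]
We use two facts from \cite{GRS} that hold for every complete NP kernel on $B_d$. First, $\HH(k)$ is contained in the Hardy space of the ball \cite[Proposition 2.3]{GRS}. Second, $\rank\phi(z)=m$ for a.e.\ $z$ \cite[Lemma 3.1]{GRS}.

Let $h$ be as in Theorem~\ref{general}. At a.e.\ $z$ the function $h$ has a finite $K$-limit, and the bounded $\ell^2$-valued analytic function $u$ has a $K$-limit $u(z)$ in norm. If such a point belongs to $\Sigma$, then $\|u(z)\|=1$. Thus Theorem~\ref{general} applies to $\lambda_j=(1-1/j)z$, and $\phi(z)$ is a partial isometry.

By \eqref{isom}, $L^*L$ is a projection, so the row $(u_1,u_2,\dots)$ is an inner multiplier. Since $u\not\equiv0$, we have $0<\|u(z)\|<1$ for a.e.\ $z\notin\Sigma$. At these points the row is not a partial isometry.
\end{proof}

\section{Unbounded $\UU$-invariant kernels}

From now on $k$ is as in \eqref{Uinv}, unless we say otherwise. We take
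\[
u(\lambda)=\big(\sqrt{b_n}\,\lambda^{\otimes n}\big)_{n\ge1}\in\bigoplus_{n\ge1}(\mathbb{C}^d)^{\otimes n}\cong\ell^2 .
\]
This map is norm continuous on $\ol{B_d}$, and $\|u(z)\|=1$ for $z\in\partial B_d$. Hence every sequence that converges to a point of $\partial B_d$ is a boundary sequence. From $1/\kappa(t)=\sum b_n(1-t^n)$ we get
\begin{equation}\label{double}
\kappa(r^2)\le\kappa(r)\le2\kappa(r^2),\qquad0\le r<1 .
\end{equation}
We also need the fact that $\rho(\xi,\eta)=|1-\la\xi,\eta\ra|^{1/2}$ satisfies the triangle inequality on the closed unit ball of $\ell^2$. This is \cite[Proposition 5.1.2]{Rud}, applied in the span of three vectors. Note that $\lambda\in\Lambda_\gamma(z)$ if and only if $\rho(u(\lambda),u(z))^2<\gamma(1-\|u(\lambda)\|^2)$.

\begin{lemma}\label{regions}
Let $z\in\partial B_d$.
\begin{enumerate}
\item[(a)] If $\gamma>\max(4,\beta)$, then $\Omega_\beta(z)\subseteq\Lambda_\gamma(z)$.
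\item[(b)] If $\lambda'\in\Lambda_\gamma(z)$ and $|\lambda|\le|\lambda'|$, then $0<\Re k_\lambda(\lambda')\le C_\gamma\Re k_\lambda(z)$, where $C_\gamma$ depends only on $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda\in\Omega_\beta(z)$, $t=\la z,\lambda\ra$, and $s=|\lambda|^2$. Then
\[
|1-t^n|\le\min\big(2,\tfrac\beta2n(1-s)\big),\qquad1-s^n\ge\tfrac12\min(1,n(1-s)).
\]
So $|1-t^n|\le\max(4,\beta)(1-s^n)$. Multiply by $b_n$ and sum over $n$.

(b) Put $\xi=u(\lambda)$, $\eta=u(\lambda')$, and $\zeta=u(z)$. Then $\|\xi\|\le\|\eta\|$, and
\[
\rho(\eta,\zeta)^2\le2\gamma(1-\|\eta\|)\le2\gamma\rho(\xi,\eta)^2 .
\]
Hence $\rho(\xi,\zeta)\le(1+\sqrt{2\gamma})\rho(\xi,\eta)$. Also $\|\eta-\zeta\|^2\le2\rho(\eta,\zeta)^2\le2\gamma(1-\|\xi\|^2)$, and so
\begin{align*}
2(1-\Re\la\xi,\eta\ra)&=\|\xi-\eta\|^2+(1-\|\xi\|^2)+(1-\|\eta\|^2)\\
&\le2\|\xi-\zeta\|^2+(4\gamma+2)(1-\|\xi\|^2)\\
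&\le(4\gamma+2)\cdot2(1-\Re\la\xi,\zeta\ra).
\end{align*}
Now use $\Re k_\lambda(\lambda')=(1-\Re\la\xi,\eta\ra)/\rho(\xi,\eta)^4$ and the same formula for $\Re k_\lambda(z)$.
\end{proof}

Together with Proposition~\ref{egorov}, the next result shows that every function in $\HH(k,\DD)$ has $\Lambda$-limits outside a set of capacity zero. For $H^2_d$, and for $K$-limits in the standard weighted Dirichlet spaces, this is proved in \cite{CH}. For tangential limits in the Dirichlet space see \cite{Two}. Like Chalmoukis and Hartz we go through a capacitary weak-type inequality. We obtain it from Lemma~\ref{regions}(b) by the classical linearization method of Kolmogorov, Seliverstov, and Plessner.

\begin{prop}\label{maximal}
Let $h\in\HH(k)$. The set of $z\in\partial B_d$ such that $h$ is unbounded on some $\Lambda_\gamma(z)$ has capacity zero.
\end{prop}

\begin{proof}
Let $\mu$ be a probability measure on $\partial B_d$ with $I(\mu)<\infty$. The functions $\int k_{rw}\,d\mu(w)$ have norm at most $I(\mu)^{1/2}$. As $r\to1$ they converge pointwise to $f(\lambda)=\int\ol{k_\lambda(w)}\,d\mu(w)$. Thus $f\in\HH(k)$ and $\|f\|\le I(\mu)^{1/2}$.

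Fix $\gamma>1$ and $t>0$. For each $\lambda$ the set $\{z:\lambda\in\Lambda_\gamma(z)\}$ is open. Let $E$ be a compact subset of the open set
\[
\{z:\Re h(\lambda)>t/2\text{ for some }\lambda\in\Lambda_\gamma(z)\}.
\]
By compactness there is a Borel map $z\mapsto\lambda(z)$ on $E$, taking finitely many values, such that $\lambda(z)\in\Lambda_\gamma(z)$ and $\Re h(\lambda(z))>t/2$. Put $p=\int_Ek_{\lambda(z)}\,d\mu(z)$. Lemma~\ref{regions}(b), applied according to which of $|\lambda(z)|$ and $|\lambda(w)|$ is larger, gives
\[
\Re k_{\lambda(z)}(\lambda(w))\le C_\gamma\big(\Re k_{\lambda(z)}(w)+\Re k_{\lambda(w)}(z)\big).
\]
We integrate over $E\times E$ and use $\Re k>0$ to obtain
\[
\|p\|^2\le2C_\gamma\int_E\Re f(\lambda(z))\,d\mu(z)=2C_\gamma\Re\la f,p\ra .
\]
So $\|p\|\le2C_\gamma I(\mu)^{1/2}$, and
\[
\tfrac t2\,\mu(E)\le\Re\la h,p\ra\le2C_\gamma\|h\|I(\mu)^{1/2}.
\]
Apply this to $\pm h$ and $\pm ih$. It follows that the open set $G(\gamma,t)=\{z:\sup_{\Lambda_\gamma(z)}|h|>t\}$ satisfies
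\[
\mu(G(\gamma,t))\le16\,C_\gamma\|h\|\,I(\mu)^{1/2}/t .
\]

Given $\varepsilon>0$, choose $t_2,t_3,\dots$ with $\sum_{n\ge2}16C_n\|h\|/t_n<\varepsilon$. The open set $G=\bigcup_{n\ge2}G(n,t_n)$ contains the set in the statement. Every probability measure supported in $G$ satisfies $1\le\varepsilon I(\mu)^{1/2}$, so $G$ has capacity at most $\varepsilon^2$.
\end{proof}

We now turn to condition \eqref{H}. Its role is to provide the following representation of the kernel functions.

\begin{lemma}\label{vectors}
Assume \eqref{H}, and let $z\in\partial B_d$. For $0<r<1$ put $\tau=1/\kappa(r)$. There are vectors $v_r\in\ell^2$ such that
\[
1-\tau k_{rz}(\lambda)=\la u(z)-u(\lambda),v_r\ra\qquad(\lambda\in B_d)
\]
and such that $\sqrt\tau\,\|v_r\cdot g\|\to0$ as $r\to1$, for every $g\in\ell^2(\HH)$.
\end{lemma}

\begin{proof}
Let $v_r=(\tau a_nr^nb_n^{-1/2}z^{\otimes n})_{n\ge1}$. By \eqref{H},
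\begin{align*}
\|v_r\|^2&\le C\tau^2\sum_na_nA_n^2r^{2n}=C\tau^2\sum_n\sum_{i,j\le n}a_ia_ja_nr^{2n}\\
&\le C\tau^2\sum_{i,j,n}a_ia_ja_nr^{2(i+j+n)/3}=C\tau^2\kappa(r^{2/3})^3 .
\end{align*}
By \eqref{double}, $\kappa(r^{2/3})\le\kappa(r^{1/2})\le2\kappa(r)$. Hence $\tau\|v_r\|^2\le8C$. Next,
\[
\la u(z)-u(\lambda),v_r\ra=\tau\sum_{n\ge1}a_nr^n(1-\la\lambda,z\ra^n)=1-\tau k_{rz}(\lambda).
\]
Since $\tau\to0$ as $r\to1$, each coordinate of $\sqrt\tau\,v_r$ tends to $0$. Thus for every $N$
\[
\limsup_{r\to1}\tau\|v_r\cdot g\|^2\le8C\sum_{i>N}\|g_i\|^2 ,
\]
and we let $N\to\infty$.
\end{proof}

\begin{prop}\label{every}
Assume \eqref{H}, and use the notation of Section 3. Let $z\in\partial B_d$, $\zeta=u(z)$, and $y\in\FF_\zeta$. Then $\|\psi(\lambda)y\|$ has $\Lambda$-limit $\|y\|$ at $z$.
\end{prop}

\begin{proof}
We begin with radial approach. Let $\lambda=rz$, $\xi=u(\lambda)$, and $\tau=1/\kappa(r)=1-\la\zeta,\xi\ra$. Suppose that $g=(\ol\zeta-L)f$ with $f\in\NN$. Then $\eta\cdot g=M_{\la\zeta-u,\eta\ra}^*f$ for every $\eta\in\ell^2$. By Lemma~\ref{vectors},
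\[
k_\lambda\la\zeta-u,\xi\ra=1-\tau k_\lambda=\la\zeta-u,v_r\ra .
\]
Hence $R_\lambda(\xi\cdot g)=(I-\tau R_\lambda)f=v_r\cdot g$. Therefore
\[
R_\lambda(\xi\cdot g)=v_r\cdot g,\qquad(\ol\zeta-L)R_\lambda(\xi\cdot g)=g-\tau R_\lambda g .
\]
Both identities extend by continuity to all $g$ in the closure of $(\ol\zeta-L)\NN$. For $y=(g,c)\in\FF_\zeta$ they say that
\[
X_\lambda y=v_r\cdot g,\qquad\Gamma_\lambda y=\tau R_\lambda g+(\ol\zeta-\ol\xi)(v_r\cdot g).
\]
We have $\|\zeta-\xi\|^2\le2\tau$, and $\|k_\lambda\|^{-2}\le2\tau$ by \eqref{double}. So \eqref{three} gives
\[
0\le\|y\|^2-\|\psi(rz)y\|^2\le2\|\tau R_\lambda g\|^2+6\tau\|v_r\cdot g\|^2 .
\]
The last term tends to $0$ by Lemma~\ref{vectors}. By \eqref{R} the operators $\tau R_\lambda$ have norm at most $2$ and tend to $0$ on each kernel function, so they tend to $0$ strongly. This proves that $\|\psi(rz)y\|\to\|y\|$.

Now assume that $\|y\|=1$, and let $\lambda\in\Lambda_\gamma(z)$. Put $r=|\lambda|$, $\lambda'=rz$, and $\delta=1/\kappa(r^2)$. Then $k_\lambda(\lambda)=k_{\lambda'}(\lambda')=1/\delta$. Also $\rho(u(\lambda),\zeta)^2\le\gamma\delta$ and $\rho(u(\lambda'),\zeta)^2\le\delta$, so
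\[
1/|k_{\lambda'}(\lambda)|\le(1+\sqrt\gamma)^2\delta .
\]
Choose a unit vector $x\in\DD$ with $\la\psi(\lambda')y,x\ra=\|\psi(\lambda')y\|$. By Lemma~\ref{real}, $\theta=\la\psi(\cdot)y,x\ra$ is a contractive multiplier of $\HH(k)$. Its Pick matrix at $\lambda$ and $\lambda'$ has nonnegative determinant, and hence
\[
|1-\theta(\lambda)\ol{\theta(\lambda')}|^2\le(1+\sqrt\gamma)^4\big(1-\|\psi(\lambda')y\|^2\big).
\]
The right side tends to $0$ as $\lambda\to z$. Since $|\theta(\lambda)|\le\|\psi(\lambda)y\|\le1$, it follows that $\|\psi(\lambda)y\|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $h$ be as in Theorem~\ref{general}. By Proposition~\ref{maximal}, for $z$ outside a set of capacity zero $h$ is bounded on every $\Lambda_\gamma(z)$. Fix such a $z$. If $\lambda_j\to z$ within some $\Lambda_\gamma(z)$, then $\phi(\lambda_j)$ converges (SOT) to a partial isometry. Interlacing two sequences shows that the limit $\phi(z)$ does not depend on the sequence. Theorem~\ref{general} and the continuity of $u$ give $\ker\phi(z)\subseteq\ker Q_z$, and the opposite inclusion is clear. Hence $\phi(z)^*\phi(z)=Q_z$.

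(b) Let $z$ be arbitrary, and let $\lambda_j\to z$ within $\Lambda_\gamma(z)$. By Proposition~\ref{every} and Lemma~\ref{transfer}, $\phi(\lambda_j)^*\phi(\lambda_j)$ converges (WOT) to a projection $Q$ with $\ker Q\subseteq\ker Q_z$. Again the opposite inclusion is clear, so $Q=Q_z$.

(c) Let $z$ be a point covered by (a) or (b), and let $e_1,\dots,e_n$ be orthonormal vectors in the range of $Q_z$. The Gram matrix of the vectors $\phi(rz)e_i$ tends to the identity, so $n\le m$.

Suppose that $m<\infty$. Choose $e_1,\dots,e_m\in\EE$ and $x_1,\dots,x_m\in\DD$ such that
\[
\Delta(\lambda)=\det\big(\la\phi(\lambda)e_i,x_j\ra\big)_{i,j=1}^m
\]
does not vanish identically, with $\Delta=1$ if $m=0$. This is the determinant used in \cite[Lemma 3.1]{GRS}. It is bounded and analytic, so $\sigma(Z)=0$. If $\rank Q_z<m$, then $\det(\la\phi(\lambda)Q_ze_i,x_j\ra)=0$ for all $\lambda$. Since $\phi(\lambda)(I-Q_z)e_i\to0$ as $\lambda\to z$ unrestrictedly, we conclude that $z\in Z$.
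\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
By Theorem~\ref{main}(b), $|\varphi_n|$ has $\Lambda$-limit $\|Q_ze_n\|$ at $z$. The sum of the squares of these numbers is $\rank Q_z$, which is $0$ or $1$ by part (c). If it is $0$, then every $e_n$ lies in $\ker Q_z$.
\end{proof}

\begin{exam}\label{drop}
In $H^2_2$ the functions $\varphi_n(\lambda)=\lambda_1^n\lambda_2$, $n\ge0$, form an inner sequence for the subspace of functions that vanish on $\{\lambda_2=0\}$. Here $m=1$, but $Q_z=0$ on the circle $\{(e^{it},0)\}$. Normalized arc length on this circle has energy $1$. So the set $Z$ in Theorem~\ref{main}(c) cannot be replaced by a set of capacity zero.
\end{exam}

The next proposition shows that exceptional points do occur whenever the constant $2$ in \eqref{double} cannot be lowered. This is the case for $H^2_d$.

\begin{prop}\label{fail}
Suppose that $\limsup_{r\to1}\kappa(r)/\kappa(r^2)=2$, and let $z\in\partial B_d$. Then there is an inner sequence $\{\varphi_n\}$ such that $|\varphi_1(rz)|$ has no limit as $r\to1$.
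\end{prop}

\begin{proof}
We shall choose numbers $r_1<s_1<r_2<s_2<\cdots$ that tend to $1$. Let $\MM_n$ be the space of functions in $\HH(k)$ that vanish at $r_1z,\dots,r_nz$, and let $f_n=P_{\MM_n}1$, with $f_0=1$. The space $\MM_n^\perp$ is spanned by finitely many kernel functions, so $f_n$ is continuous on $\ol{B_d}$. We arrange inductively that
\begin{equation}\label{induct}
|f_n|>1/2\quad\text{at the points }z,\ s_1z,\dots,s_nz .
\end{equation}

Suppose that this holds for $n$, and let $p_r=P_{\MM_n}k_{rz}$. The inner products of $k_{rz}$ with $k_{r_1z},\dots,k_{r_nz}$ are bounded in $r$. Hence $k_{rz}-p_r$ stays in a bounded subset of the finite dimensional space $\MM_n^\perp$, and so it is uniformly bounded on $\ol{B_d}$. Therefore, as $r\to1$,
\[
p_r(rz)=\kappa(r^2)+O(1),\qquad p_r(z)=\kappa(r)+O(1),\qquad p_r(s_iz)=O(1).
\]
The choice $r_{n+1}=r$ gives
\[
f_{n+1}=f_n-f_n(rz)\,p_r/p_r(rz).
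\]
Let $r\to1$ along a sequence on which $\kappa(r)/\kappa(r^2)\to2$. Then $f_{n+1}(z)\to-f_n(z)$, and $f_{n+1}(s_iz)\to f_n(s_iz)$ for $i\le n$. So we can choose $r_{n+1}$ as close to $1$ as we wish, and then $s_{n+1}$ by continuity, so that \eqref{induct} holds for $n+1$.

Let $\MM=\bigcap_n\MM_n$ and $f=P_\MM1=\lim f_n$. Then $f(r_iz)=0$ and $|f(s_iz)|\ge1/2$ for all $i$. If $\phi$ is an inner multiplier with range $\MM$, then $f=\Phi\Phi^*1=\phi(\cdot)e$, where $e=\phi(0)^*1\ne0$. Take an orthonormal basis of $\EE$ that begins with $e/\|e\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We first recall an observation that goes back to Kaluza \cite{Kal}. The function $S(w)=\int(w-s)^{-1}d\nu(s)=\kappa(1/w)/w$ is analytic and free of zeros off $[0,1]$. Its reciprocal maps the upper half-plane into itself and is real on $\mathbb{R}\setminus[0,1]$. By the Nevanlinna representation,
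\[
w-b_1-\sum_{n\ge2}b_nw^{1-n}=\frac1{S(w)}=w-b_1-\int_{[0,1]}\frac{d\nu'(s)}{w-s}
\]
for large $w$ and a positive measure $\nu'$. Thus $b_2\ge b_3\ge\dots\ge0$, and $b_1=a_1>0$. Since $\sum a_n=\infty$, we have \eqref{Uinv}.

We use Karamata's Abelian and Tauberian theorem \cite[Corollary 1.7.3]{BGT}. Let $c_n\ge0$, and let $F$ be regularly varying of index $q\ge0$. Then $\sum_{n\le N}c_n\sim F(N)$ as $N\to\infty$ if and only if $\sum c_nr^n\sim\Gamma(1+q)F(\frac1{1-r})$ as $r\to1$, where $\Gamma$ now denotes Euler's function.

The sequence $A_N$ is regularly varying of index $1-\alpha$, and $\sum_{n\le N}na_n\sim N^2a_N/(2-\alpha)$. So for $N=\lfloor1/(1-r)\rfloor$ we have
\[
\kappa(r)\sim\Gamma(2-\alpha)A_N,\qquad\sum_nnb_nr^n=\frac{r\kappa'(r)}{\kappa(r)^2}\sim\frac{N^2a_N}{\Gamma(2-\alpha)A_N^2}.
\]
The last expression is regularly varying of index $\alpha$. Hence $B_N=\sum_{n\le N}nb_n$ satisfies $B_N\sim cN^2a_N/A_N^2$ for some $c>0$.

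Suppose that $\alpha>0$. For $N\ge2$ monotonicity gives
\[
2N^2b_N\ge B_{2N}-B_N\sim(2^\alpha-1)\,c\,N^2a_N/A_N^2 .
\]
So \eqref{H} holds for large $n$. By monotonicity all $b_n$ are then positive, and \eqref{H} holds for all $n$. Thus (i) implies (ii). Theorem~\ref{main}(b) shows that (ii) implies (iii), and (iii) clearly implies (iv).

If $\alpha=0$, then $\kappa(r)$ is regularly varying of index $1$ as a function of $1/(1-r)$. Hence $\kappa(r)/\kappa(r^2)\to2$, and (iv) fails by Proposition~\ref{fail}.
\end{proof}

\begin{exam}
For $0<\alpha\le1$ the numbers $(n+1)^{-\alpha}$ are the moments of a multiple of $(\log\frac1s)^{\alpha-1}ds$. For $0<\alpha<1$ the coefficients of $(1-t)^{\alpha-1}$ are the moments of a multiple of $s^{-\alpha}(1-s)^{\alpha-1}ds$, and they are asymptotic to a multiple of $n^{-\alpha}$. By Theorem~\ref{sharp} both families satisfy \eqref{H}, as we claimed in the introduction.
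\end{exam}

\section{An application to the curvature invariant}

Let $k$ again be an arbitrary complete NP kernel on $B_d$, and let $\dim\DD<\infty$. Let $\MM\subseteq\HH(k,\DD)$ be a multiplier invariant subspace with inner multiplier $\phi$, and let $\NN=\MM^\perp$. If $\{x_i\}$ is an orthonormal basis of $\DD$, then the function
\[
K_\NN(\lambda)=\trace\big(I_\DD-\phi(\lambda)\phi(\lambda)^*\big)=\sum_i\frac{\|P_\NN(k_\lambda x_i)\|^2}{\|k_\lambda\|^2}
\]
depends only on $\NN$. The \emph{curvature invariant} $K(\NN)$ of the quotient module $\NN$ is the $\sigma$-integral of the radial limit of $K_\NN$. It was introduced by Arveson \cite{Arv} for $H^2_d$, and in that case the formula $K(\NN)=\dim\DD-m$ is proved in \cite{GRS}. Bhattacharyya and Jindal \cite{BJ2} obtained it for the kernels \eqref{Uinv} with $a_n/a_{n+1}\to1$. We can dispense with both the ratio condition and the invariance. For invariant kernels the curvature can also be read off at a single boundary point.

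\begin{thm}\label{curv}
If $k_{rz}(rz)\to\infty$ for $\sigma$-a.e.\ $z$, then $K(\NN)=\dim\DD-m$. In particular, $K(\NN)$ is an integer.

If $k$ has the form \eqref{Uinv} and $Z$ is as in Theorem~\ref{main}(c), then $K_\NN$ has $\Lambda$-limit $K(\NN)$ at all points of $\partial B_d\setminus Z$ outside a set of capacity zero. If \eqref{H} holds, then this is true at every point of $\partial B_d\setminus Z$.
\end{thm}

\begin{proof}
Suppose that $\phi(\lambda_j)^*\phi(\lambda_j)$ converges (WOT) to a projection of rank $m$, and let $e_1,\dots,e_m$ be an orthonormal basis of its range. Since $\phi(\lambda_j)$ is a contraction of rank at most $m$,
\[
m\ge\trace\phi(\lambda_j)\phi(\lambda_j)^*\ge\sum_{i=1}^m\|\phi(\lambda_j)e_i\|^2\to m .
\]
So $K_\NN(\lambda_j)\to\dim\DD-m$. Now apply Theorems~\ref{ae} and \ref{main}.
\end{proof}

By Proposition~\ref{fail}, any given point of the sphere can be exceptional in Theorem~\ref{main}(a) for $H^2_d$. We have not determined which larger sets can occur.

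\begin{question}
Let $d\ge2$, and let $E\subseteq\partial B_d$ be a compact set of capacity zero for $H^2_d$. Is there an inner multiplier that fails to have a partially isometric radial limit at every point of $E$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy, and S. Richter, \emph{Factorizations induced by complete Nevanlinna--Pick factors}, Adv. Math. \textbf{335} (2018), 372--404.

\bibitem{Arv} W. Arveson, \emph{The curvature invariant of a Hilbert module over $\mathbb{C}[z_1,\dots,z_d]$}, J. Reine Angew. Math. \textbf{522} (2000), 173--236.

\bibitem{BBF} J. A. Ball, V. Bolotnikov, and Q. Fang, \emph{Schur-class multipliers on the Arveson space: de Branges--Rovnyak reproducing kernel spaces and commutative transfer-function realizations}, arXiv:math/0610638.

\bibitem{Beu} A. Beurling, \emph{Ensembles exceptionnels}, Acta Math. \textbf{72} (1940), 1--13.

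\bibitem{BES} T. Bhattacharyya, J. Eschmeier, and J. Sarkar, \emph{Characteristic function of a pure commuting contractive tuple}, Integral Equations Operator Theory \textbf{53} (2005), 23--32.

\bibitem{BJ1} T. Bhattacharyya and A. Jindal, \emph{Complete Nevanlinna--Pick kernels and the characteristic function}, arXiv:2110.00223.

\bibitem{BJ2} T. Bhattacharyya and A. Jindal, \emph{Complete Nevanlinna--Pick kernels and the curvature invariant}, arXiv:2401.15591.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CH} N. Chalmoukis and M. Hartz, \emph{Potential theory and boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{CHS} R. Clou\^atre, M. Hartz, and D. Schillo, \emph{A Beurling--Lax--Halmos theorem for spaces with a complete Nevanlinna--Pick factor}, arXiv:1905.05804.

\bibitem{GRS} D. C. V. Greene, S. Richter, and C. Sundberg, \emph{The structure of inner multipliers on spaces with complete Nevanlinna Pick kernels}, J. Funct. Anal. \textbf{194} (2002), 311--331. References are to the version arXiv:math/0108007.

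\bibitem{Kal} Th. Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. \textbf{28} (1928), 161--170.

\bibitem{MT} S. McCullough and T. T. Trent, \emph{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{178} (2000), 226--249.

\bibitem{RS} S. Richter and C. Sundberg, \emph{Invariant subspaces of the Dirichlet shift and pseudocontinuations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 863--879.

\bibitem{RY} S. Richter and F. Yilmaz, \emph{Regularity for generators of invariant subspaces of the Dirichlet shift}, J. Funct. Anal. \textbf{277} (2019), 2117--2132.

\bibitem{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb{C}^n$}, Springer, 1980.

\bibitem{Two} J. B. Twomey, \emph{Tangential boundary behaviour of harmonic and holomorphic functions}, J. London Math. Soc. (2) \textbf{65} (2002), 68--84.

\bibitem{WZZ} P. Wang, R. Zhang, and Z. Zhu, \emph{Arveson's Gauss--Bonnet--Chern formula for Hilbert modules in the multiplier-algebra framework}, arXiv:2606.04398.

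\end{thebibliography}

\end{document}
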